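\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\K{\mathcal K}
\newcommand\LL{\mathcal L}
\newcommand\III{\mathrm{III}}

\begin{document}
\title{Isometries of spaces of unitary orbits of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Mathematics Subject Classification: 46L36, 46L30, 37A40, 81P40}

\begin{abstract}
The normal states of a factor, taken up to approximate unitary
equivalence, form a metric space under the norm distance and under the
Bures distance. We determine when two factors of type $\III_0$ give
isometric spaces. Either metric determines the flow of weights up to an
explicit involution, and the two metrics together determine it exactly.
In particular, they form a complete invariant for the injective factors
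of type III.
\end{abstract}
\maketitle

\section{Introduction and Statement of the Results}

In the algebraic description of a quantum system the observables
generate a von Neumann algebra $M$, whose unitaries act on the normal
states. The closed orbits of this action form a metric space
$\Omega(M)$. For factors of type III the size of this space is closely
tied to the classification theory. Connes and St\o rmer \cite{CS} proved
that it is a single point in type $\III_1$. Connes, Haagerup and
St\o rmer \cite{CHS} showed that in type $\III_\lambda$ its diameter is
\begin{equation}\label{E:diam}
2\,\frac{1-\lambda^{1/2}}{1+\lambda^{1/2}} \qquad (0\le\lambda\le 1).
\end{equation}
For $\lambda>0$ the metric therefore determines the flow of weights of
Connes and Takesaki \cite{CT}, and if the factor is injective, it
determines the factor.

This leaves the case $\lambda=0$, where there are uncountably many flows
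and the diameter is always 2. Does the geometry of $\Omega(M)$ determine
the flow of weights here as well? Haagerup and St\o rmer \cite{HS}
settled the opposite direction by computing $\Omega(M)$ from the flow.
More recently, van Luijk, Stottmeister, Werner and Wilming \cite{LSWW}
identified \eqref{E:diam} with an error in the embezzlement of
entanglement. Their invariants divide the $\III_0$ factors into two
classes, according to whether the flow has an invariant probability
measure. Van Luijk \cite[Section 2]{Lui} asks in general how the
entanglement of pure states is related to the structure of the algebra,
and answers this at the level of types and subtypes. Our question is the
metric form of that problem inside type $\III_0$, and we know of no
earlier result which recovers the flow there. We answer it for the norm
distance, for the Bures distance, and for the two together.

We first fix the notation. All factors have separable predual. For
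$\varphi\in M_*^+$ and a unitary $u\in M$ put
$\varphi^u=\varphi(u^*\cdot u)$. The fidelity $F(\varphi,\psi)$ is the
supremum of $|\langle x,y\rangle|$ over all vectors $x,y$ which induce
$\varphi,\psi$ in a common representation. Let
\[
d_1(\varphi,\psi)=\inf_u\|\varphi^u-\psi\|,\qquad
\bar F(\varphi,\psi)=\sup_u F(\varphi^u,\psi).
\]
The space $\Omega(M)$ is the set of normal states modulo the relation
$d_1=0$. It carries the metric $d_1$ and the Bures metric
$d_b=(2-2\bar F)^{1/2}$. If $\varphi,\psi$ are induced by unit vectors
$x,y$, then $d_b(\varphi,\psi)$ is the infimum of $\|uu'x-y\|$ over the
unitaries $u\in M$, $u'\in M'$ (see \cite[Lemma 1.4]{AP}). So $d_b$ is
the distance between pure states of the bipartite system $(M,M')$ modulo
local unitaries.

A flow is a nonsingular Borel action $\theta$ of $\R$ on a standard
$\sigma$-finite measure space $(Z,\mu)$. Invariant null sets are
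discarded freely. Conjugacy of flows by a nonsingular isomorphism is
denoted by $\cong$, and $\theta^{-1}$ is the flow $(\theta_{-t})$. The
flow of weights $\theta^M$ is the restriction of the dual action to the
center of the core of $M$. We orient it by $\tau\circ\theta_s=e^{-s}\tau$,
where $\tau$ is the trace of the core, and by
$\theta_s(1_E)=1_{\theta_sE}$. The factor is of type $\III_0$ exactly
when $\theta^M$ is properly ergodic, that is, ergodic with all orbits
null. Such a flow may be assumed to be free.

Given a properly ergodic flow $\theta$, choose the derivative
$\rho(z,s)=\frac{d(\mu\circ\theta_s)}{d\mu}(z)$ to be a strict Borel
cocycle. On $W=Z\times(0,\infty)$, with the measure $m=\mu\otimes da$,
define two commuting flows by
\[
h_s(z,a)=\Bigl(\theta_{-s}z,\frac{e^sa}{\rho(z,-s)}\Bigr),\qquad
v_t(z,a)=(z,e^ta).
\]
They form a free ergodic action of $\R^2$ with
$m(h_sv_tE)=e^{s+t}m(E)$, and $h_{-s}$ induces $\theta_s$ on $Z=W/v$.
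The \emph{adjoint flow} $\theta^\dagger$ is the flow induced by $v_{-t}$
on $Z^\dagger=W/h$. Up to the convention for the direction of time, this
notion is due to Vaes and Verjans \cite[Section 3]{VV}; see also
\cite{HM}. They show that an ergodic action of $\R^2$ which scales a
measure in this way is determined by the flow on $W/v$. Hence $(W,m)$,
with $h$ and $v$ exchanged, is the system associated with
$\theta^\dagger$. In particular, $\theta^\dagger$ is properly ergodic and
$\theta^{\dagger\dagger}\cong\theta$.

We shall use the Main Theorem of \cite{HS} in the following form. For a
factor $M$ of type III with flow of weights $\theta$, there is a map
$\varphi\mapsto\hat\varphi$ from $M_*^+$ onto the set of finite measures
$\chi\ll\mu$ which satisfy
\begin{equation}\label{E:range}
e^{-s}(\theta_s)_*\chi\le\chi\qquad(s\ge0),
\end{equation}
such that $\hat\varphi(Z)=\varphi(1)$ and
$d_1(\varphi,\psi)=\|\hat\varphi-\hat\psi\|$. By its construction this
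map sends $e^{-s}\varphi$ to $e^{-s}(\theta_s)_*\hat\varphi$. Put
\[
A_\varphi=\Bigl\{(z,a)\in W:\ a<\frac{d\hat\varphi}{d\mu}(z)\Bigr\}.
\]
Then $\hat\varphi$ is the projection of $m|_{A_\varphi}$ to $Z$, and
\begin{equation}\label{E:HS}
d_1(\varphi,\psi)=m(A_\varphi\triangle A_\psi),\qquad
A_{e^{-s}\varphi}=h_{-s}A_\varphi .
\end{equation}

Let $M,N$ be factors of type $\III_0$ with associated spaces $W,W'$, and
let $T$ be a measure preserving Borel bijection between invariant conull
subsets of $W$ and $W'$. We call $T$ \emph{straight} if $Th_s=h_sT$ and
$Tv_s=v_sT$ for all $s$, and \emph{crossed} if $Th_s=v_sT$ and
$Tv_s=h_sT$ for all $s$. The straight maps are the lifts of the
conjugacies from $\theta^M$ to $\theta^N$, and the crossed maps are the
lifts of those from $(\theta^M)^\dagger$ to $\theta^N$. We say that
$\Phi:\Omega(M)\to\Omega(N)$ is induced by $T$ if
$A_{\Phi(\varphi)}=T(A_\varphi)$ up to null sets for every $\varphi$.

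Our results say that each of the two metrics loses one reflection of the
flow, and that the two reflections act differently on states. No convex,
order or algebraic structure is assumed to be preserved, and the factors
in the first three theorems need not be injective.

\begin{theorem}\label{T:norm}
Let $M,N$ be factors of type $\III_0$. The bijections
$\Omega(M)\to\Omega(N)$ which preserve $d_1$ are exactly the maps induced
by straight or crossed maps. In particular, $(\Omega(M),d_1)$ and
$(\Omega(N),d_1)$ are isometric if and only if
\[
\theta^N\cong\theta^M\quad\text{or}\quad\theta^N\cong(\theta^M)^\dagger.
\]
\end{theorem}

\begin{theorem}\label{T:bures}
Let $M,N$ be factors of type $\III_0$. Then $(\Omega(M),d_b)$ and
$(\Omega(N),d_b)$ are isometric if and only if
\[
\theta^N\cong\theta^M\quad\text{or}\quad
(\theta^N)^\dagger\cong\bigl((\theta^M)^\dagger\bigr)^{-1}.
\]
\end{theorem}

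\begin{theorem}\label{T:both}
Let $M,N$ be factors of type $\III_0$. The bijections
$\Omega(M)\to\Omega(N)$ which preserve both $d_1$ and $d_b$ are exactly
the maps induced by straight maps. In particular, such a bijection exists
if and only if $\theta^M\cong\theta^N$.
\end{theorem}

\begin{theorem}\label{T:inj}
Two injective factors $M,N$ of type {\rm III} are isomorphic if and only
if some bijection $\Omega(M)\to\Omega(N)$ preserves both $d_1$ and $d_b$.
At most two isomorphism classes of such factors have the same space
$(\Omega,d_1)$ up to isometry. There are nonisomorphic injective factors
of type $\III_0$ whose spaces are isometric for $d_1$ and also isometric
for $d_b$.
\end{theorem}

\section{Proofs}

For the metric $d_1$ we first recover a lattice of sets from the
distance, while a Bures isometry is treated as a map preserving the
fidelity. This division is also used for the states of $B(H)$ in
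\cite{MT}. In our case the lattice contains sets of measure less than 1,
which do not correspond to states. The main step is to reach them by
letting the missing mass escape to infinity. This is where proper
ergodicity is needed.

By the representation theorem of Ambrose and Kakutani in its nonsingular
form \cite{Kre,Kub}, a properly ergodic flow can be built under a
function. Thus we may assume that
\[
Z=\{(y,t):y\in Y,\ 0\le t<\ell(y)\},\qquad \mu=\nu\otimes dt,
\]
where $\nu$ is a nonatomic probability measure and $\ell\ge\varepsilon>0$.
The flow increases $t$ at unit speed, and $(y,\ell(y))$ is identified with
$(Sy,0)$ for an ergodic nonsingular automorphism $S$ of $Y$. If $z$ lies
over $y$ and $\theta_sz$ over $S^ny$, then
$\rho(z,s)=\frac{d(\nu\circ S^n)}{d\nu}(y)$. We identify $y\in Y$ with
$(y,0)\in Z$ and with $((y,0),1)\in W$.

Let $P\subset Z$ be a Borel set which meets each orbit in a countable
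set. It carries the $\sigma$-finite measure
$\nu^\#(E)=\int\#\{t:(y,t)\in E\}\,d\nu(y)$. For every Borel function
$G\ge0$ on $P\times\R$ we have
\begin{equation}\label{E:unfold}
\int_Z\sum_{(z,t):\,\theta_tz=x}G(z,t)\,d\mu(x)
=\int_P\int_\R G(z,t)\rho(z,t)\,dt\,d\nu^\#(z).
\end{equation}
Indeed, split $P$ into countably many graphs over subsets of $Y$, and
split the $t$-axis according to the column which contains $\theta_tz$. On
each piece \eqref{E:unfold} is the change of variables $y\mapsto S^ny$.

For $r=(s,t)\in\R^2$ write $rw=h_sv_tw$ and $[r]=s+t$. Order $\R^2$
coordinatewise, and put $w\le w'$ if $w=rw'$ for some $r\le0$. This is a
Borel partial order on $W$, in which every orbit is a copy of the ordered
plane. For a Borel set $B\subset Y$ and $q\in\R^2$ we have
\begin{equation}\label{E:count}
\int_W\#\{y\in B:\ w\le qy\}\,dm(w)=e^{[q]}\nu(B).
\end{equation}
By scaling it suffices to check this for $q=0$. Now $(x,a)\le y$ means
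that $x=\theta_sy$ with $s\ge0$ and $a\le e^{-s}/\rho(y,s)$, so
\eqref{E:count} follows from \eqref{E:unfold}.

A \emph{downset} is a Borel set $A\subset W$ such that $w\le w'\in A$
implies $w\in A$. If $rA\subset A$ up to a null set for each $r\le0$, then
$A$ agrees almost everywhere with the downset
$\{w:rw\in A\text{ for a.e. }r\le0\}$. This follows from Fubini's theorem
and Lebesgue's differentiation theorem along the orbits. Let $\K$ denote
the set of downsets of measure 1, and $\LL$ the set of downsets of measure
at most 1, both modulo null sets. By \eqref{E:range} and \eqref{E:HS}, the
map $\varphi\mapsto A_\varphi$ identifies $\Omega(M)$ with $\K$. The
objects belonging to $N$ will be marked by a prime. All $L^2$ spaces are
real.

Our first lemma says that countably many small downsets determine the
order.

\begin{lemma}\label{L:order}
There are a conull Borel set $W_0\subset W$ and a countable family
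$\mathcal D$ of downsets of measure at most $1$, covering $W$, with the
following property. For $w,w'\in W_0$ we have $w\le w'$ if and only if
every member of $\mathcal D$ which contains $w'$ also contains $w$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be a countable algebra of Borel sets which separates the
points of $Y$. Let $\mathcal D$ consist of the sets
\[
D(q,B)=\{w:\ w\le qy\text{ for some }y\in B\},
\]
where $q\in\Q^2$, $B\in\mathcal B$ and $e^{[q]}\nu(B)\le1$. They are Borel,
being countable-to-one images of Borel sets, and their measure is at most
1 by \eqref{E:count}. Let $W_0$ be the set of those $w$ for which
$\{y\in Y:w\le qy\}$ is finite for every $q\in\Q^2$. It is conull, again by
\eqref{E:count}.

Write an arbitrary $w'\in W$ as $ry_0$ with $y_0\in Y$, and take a rational
$q\ge r$. Since $\nu$ is nonatomic, $y_0$ lies in members $B$ of
$\mathcal B$ of arbitrarily small measure. Hence $\mathcal D$ covers $W$.
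Suppose that $w\in W_0$ lies in all members of $\mathcal D$ which contain
$w'$. We can choose $B$ so that it also misses the finitely many
$y\ne y_0$ with $w\le qy$. Then $w\in D(q,B)$ gives $w\le qy_0$. Letting
$q$ decrease to $r$ and using freeness, we obtain $w\le w'$. The converse
holds for any family of downsets.
\end{proof}

The next lemma provides the escaping mass.

\begin{lemma}\label{L:escape}
There is a sequence $A_n\in\K$ such that $m(A_n\cap Q)\to0$ for every set
$Q\subset W$ of finite measure.
\end{lemma}

\begin{proof}
Take decreasing Borel sets $B_n\subset Y$ with $0<\nu(B_n)\to0$. The
probability measures
\[
\chi_n=\frac1{\nu(B_n)}\int_0^\infty e^{-s}(\theta_s)_*(\nu|_{B_n})\,ds
\]
are absolutely continuous by \eqref{E:unfold}, and they satisfy
\eqref{E:range}. Let $A_n\in\K$ be the corresponding downsets. Fix $L>0$
and put $Z_n=\bigcup_{0\le s\le L}\theta_sB_n$. These sets decrease to a
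null set, since $Z_n$ lies over the union of the $S^jB_n$ with
$0\le j\le L/\varepsilon$. Also $\chi_n(Z\setminus Z_n)\le e^{-L}$. Hence
\[
m(A_n\cap Q)\le e^{-L}+m\bigl(Q\cap(Z_n\times(0,\infty))\bigr)
\longrightarrow e^{-L},
\]
and $L$ was arbitrary.
\end{proof}

We can now extend an isometry from $\K$ to $\LL$.

\begin{lemma}\label{L:extend}
For every $D\in\LL$, the function $1_D$ is the weak limit in $L^2(W)$ of a
sequence of indicators of members of $\K$. If $\Phi:\K\to\K'$ is a
bijective $d_1$-isometry, then $1_A\mapsto1_{\Phi(A)}$ extends to a linear
isometry $V$ between the closed spans, and $V$ maps $\{1_D:D\in\LL\}$ onto
$\{1_D:D\in\LL'\}$.
\end{lemma}

\begin{proof}
Let $D\in\LL$ with $m(D)<1$, and take $A_n$ from Lemma~\ref{L:escape}. The
function $t\mapsto m(D\cup v_tA_n)$ is continuous, tends to $m(D)$ as
$t\to-\infty$, and is at least 1 at $t=0$. So there are downsets
$E_n\subset A_n$ with $D\cup E_n\in\K$. We have
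\[
1_{E_n}\to0\ \text{ and }\ 1_{D\cup E_n}\to1_D\ \text{ weakly},\qquad
m(D\cap E_n)\to0 .
\]
This proves the first assertion.

For $A,B\in\K$ we have $m(A\triangle B)=2-2\langle1_A,1_B\rangle$. Thus
$\Phi$ preserves inner products, and $V$ exists. Since $V$ is weakly
continuous, the first assertion shows that $V1_E$ is defined and
nonnegative for every $E\in\LL$. Now consider the identity
\[
V1_D=1_{\Phi(D\cup E_n)}-V1_{E_n}+V1_{D\cap E_n}.
\]
The last term tends to 0 in $L^2$. The functions $V1_{E_n}$ are
nonnegative and weakly null, so they tend to 0 in $L^1(Q)$ for every $Q$
of finite measure. Therefore a subsequence of $1_{\Phi(D\cup E_n)}$
converges to $V1_D$ almost everywhere. The lower limit of a sequence of
downsets is a downset. Hence $V1_D$ is the indicator of a downset, whose
measure is $\|V1_D\|^2=m(D)$. The same argument applies to $V^{-1}$.
\end{proof}

We also need an elementary fact about the ordered plane. Its second half
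is the familiar description of the causal automorphisms in two dimensions
(see \cite{Zee}).

\begin{lemma}\label{L:plane}
Every order isomorphism between dense subsets of $\R^2$ extends to an order
automorphism of $\R^2$. Such an automorphism is of the form
$(s,t)\mapsto(f(s),g(t))$ or $(s,t)\mapsto(g(t),f(s))$, where $f,g$ are
increasing bijections of $\R$.
\end{lemma}

\begin{proof}
Let $P$ be dense. A cut of $P$ is a pair $(L,U)$ of nonempty subsets such
that $L$ is the set of lower bounds of $U$ in $P$, and $U$ is the set of
upper bounds of $L$ in $P$. For $x\in\R^2$ put $L_x=\{p\in P:p\le x\}$ and
$U_x=\{p\in P:p\ge x\}$. By density $\sup L_x=x=\inf U_x$, so $(L_x,U_x)$
is a cut. Every cut $(L,U)$ arises in this way, from $x=\sup L$. Thus
$\R^2$ is order isomorphic to the set of cuts, which gives the extension.

Two distinct points lie on a common horizontal or vertical line exactly
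when they are comparable and the order interval between them is a chain.
These lines are the maximal sets in which any two points are so related.
An automorphism therefore permutes them. As it preserves disjointness, it
either preserves or exchanges the two families of parallel lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:norm}]
A straight or crossed map preserves the order and the measure, so it
induces a bijective isometry $\K\to\K'$.

Conversely, let $\Phi:\K\to\K'$ be a bijective isometry. By
Lemma~\ref{L:extend} it extends to a bijection $\Phi:\LL\to\LL'$ which
preserves the numbers $m(D\cap E)$. Since $D\subset E$ modulo null sets
means that $m(D\cap E)=m(D)$, it preserves inclusion in both directions.
Consequently it preserves finite intersections, as well as their measures.

We first realize $\Phi$ by a point map. Choose sequences of downsets $D_i$
and $D_i'$ with $\Phi(D_i)=D_i'$ modulo null sets, which contain the
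families $\mathcal D$ and $\mathcal D'$ of Lemma~\ref{L:order},
respectively. Define
\[
c:W_0\to\{0,1\}^{\mathbb N}\setminus\{0\},\qquad c(w)=(1_{D_i}(w))_i,
\]
and define $c'$ on $W_0'$ in the same way. By Lemma~\ref{L:order},
$w\le w'$ is equivalent to $c(w)\ge c(w')$, and likewise for $c'$. In
particular, both maps are Borel injections, and so they have Borel ranges.
The measures $c_*m$ and $c'_*m'$ agree on the sets
$\{x:x_i=1\text{ for all }i\in I\}$, where $I$ is finite and nonempty.
These sets have finite measure, cover the space, and form a generating
$\pi$-system. Hence the two measures are equal.

It follows that $T=(c')^{-1}\circ c$ is a measure preserving order
isomorphism between conull Borel sets $W_1\subset W$ and
$W_1'\subset W'$. The operator $1_E\mapsto1_{T(E)}$ agrees with $V$ on the
finite intersections of the $D_i$. Their indicators span a dense subspace
of $L^2(W)$, so $\Phi(A)=T(A)$ for every $A\in\K$.

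Next we extend $T$ to whole orbits. Let $W_2$ be the invariant conull
Borel set of those $w$ for which $rw\in W_1$ for almost every $r$. Define
$W_2'$ similarly, and put $W_3=W_1\cap W_2\cap T^{-1}(W_2')$. Let
$w\in W_3$. Any point of $W_1$ in the orbit of $w$ has a common upper bound
with $w$ in $W_1$, so $T$ sends it into the orbit of $Tw$. The same holds
for $T^{-1}$. Thus $T$ is an order isomorphism between conull subsets of
these two orbits, and we extend it by Lemma~\ref{L:plane}.

The result, still called $T$, is a measure preserving order isomorphism
from the invariant conull Borel set $\{w:rw\in W_3\text{ for a.e. }r\}$ onto
the corresponding subset of $W'$. The new value $Tw$ is the unique point
$w'$ such that $T(rw)\le w'$ for almost every $r\le0$ and $T(rw)\ge w'$ for
almost every $r\ge0$. Hence the extension has a Borel graph and is Borel.

Write $T(rw)=\kappa(w,r)\,Tw$ with $\kappa(w,r)\in\R^2$. Each
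$\kappa(w,\cdot)$ fixes 0 and has one of the two forms in
Lemma~\ref{L:plane}. The form depends only on the orbit of $w$, so by
ergodicity it is the same almost everywhere. After exchanging the two
flows on $W'$ if necessary, we may assume that
\[
\kappa(w,(s,t))=(f_w(s),g_w(t)),\qquad f_w(0)=g_w(0)=0 .
\]
It remains to prove that $\kappa(w,r)=r$.

Fix $r$, and let $B\subset Y$ be a Borel set in the domain of $T$.
Transporting \eqref{E:count} by $T$, we obtain
\[
\int_{W'}\#\{y\in B:\ w'\le\kappa(y,r)\,Ty\}\,dm'(w')=e^{[r]}\nu(B).
\]
The case $r=0$ and the scaling of $m'$ give, for every $q\in\R^2$,
\[
\int_{W'}\#\{y\in B:\ w'\le q\,Ty\}\,dm'(w')=e^{[q]}\nu(B).
\]
So if $q\le\kappa(y,r)\le q'$ on a set $B$ of positive measure, then
$[q]\le[r]\le[q']$. Letting $q,q'$ run over $\Q^2$, we see that
$[\kappa(y,r)]=[r]$ for almost every $y$. Apply this to $r=(s,0)$ and
$r=(0,t)$ with $s,t$ rational. By monotonicity, $f_y$ and $g_y$ are the
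identity for almost every $y$. Thus $T$ is equivariant on the orbits of
these points, which form a conull set. With the original naming of the
flows on $W'$, the map $T$ is straight or crossed.
\end{proof}

For the Bures metric we need a counterpart of \eqref{E:HS}. Write
$W=Z^\dagger\times(0,\infty)$, with $m=\mu^\dagger\otimes da$ and
$h_s(z,a)=(z,e^sa)$. In these coordinates a downset $D$ of finite measure
has the form $\{(z,a):a<\xi_D(z)^2\}$ for a unique nonnegative
$\xi_D\in L^2(Z^\dagger)$. Since
$\int_\R e^{s/2}\min(x^2,e^{-s}y^2)\,ds=4xy$ for $x,y\ge0$, we have
\begin{equation}\label{E:beta}
\langle\xi_D,\xi_E\rangle=\frac14\int_\R e^{s/2}\,m(D\cap h_{-s}E)\,ds .
\end{equation}
The following lemma extends to type $\III_0$ the formula for matrices
given in \cite{MMPZ}. The reduction to semifinite algebras follows the
method of \cite{HS}.

\begin{lemma}\label{L:fid}
If $\varphi,\psi$ are normal states of a factor of type $\III_0$, then
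$\bar F(\varphi,\psi)=\langle\xi_{A_\varphi},\xi_{A_\psi}\rangle$.
\end{lemma}

\begin{proof}
For positive normal functionals on any von Neumann algebra put
\[
o(\varphi,\psi)=\tfrac12\bigl(\varphi(1)+\psi(1)-d_1(\varphi,\psi)\bigr).
\]
This number lies between 0 and $\min(\varphi(1),\psi(1))$. By \eqref{E:HS}
and \eqref{E:beta}, we have to prove that
\begin{equation}\label{E:fid}
\bar F(\varphi,\psi)=\frac14\int_\R e^{s/2}\,o(\varphi,e^{-s}\psi)\,ds .
\end{equation}
Both sides are norm continuous in $(\varphi,\psi)$ and additive over finite
central decompositions.

We first prove \eqref{E:fid} for an algebra with a faithful normal
semifinite trace $\tau$. By continuity we may assume that the densities
$x,y$ of $\varphi,\psi$ have finite spectra and supports of finite trace.
For $a,b>0$ put $e_a=1_{(a,\infty)}(x)$ and $f_b=1_{(b,\infty)}(y)$. After a
finite central decomposition, any two of these finitely many projections
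are comparable in the sense of Murray and von Neumann. They are then
equivalent to the members of a single chain of projections. Two finite
chains of finite projections with termwise equivalent members are
unitarily conjugate. So, after conjugating $x$ and $y$, we may assume that
all $e_a$ and $f_b$ belong to one chain.

We have $x^{1/2}=\int_0^\infty e_a\,d\sqrt a$, and similarly for $y$. Hence
for every unitary $u$,
\[
F(\varphi^u,\psi)=\|ux^{1/2}u^*y^{1/2}\|_1
\le\int_0^\infty\!\!\int_0^\infty\min(\tau(e_a),\tau(f_b))\,d\sqrt a\,d\sqrt b,
\]
with equality for $u=1$. So the double integral is $\bar F(\varphi,\psi)$.
Next, for $\lambda>0$ we have
\[
\|uxu^*-\lambda y\|_1\ge\int_0^\infty|\tau(e_a)-\tau(f_{a/\lambda})|\,da .
\]
Indeed, $k=uxu^*+(\lambda y-uxu^*)_+$ dominates both operators, so its
distribution function dominates both of theirs. The integral is therefore
at most $\tau(2k-uxu^*-\lambda y)$, which is the left side. Equality holds
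for $u=1$, because $x-\lambda y=\int_0^\infty(e_a-f_{a/\lambda})\,da$. Thus
\[
o(\varphi,\lambda\psi)=\int_0^\infty\min(\tau(e_a),\tau(f_{a/\lambda}))\,da,
\]
and the substitution $b=ae^s$ in the double integral gives \eqref{E:fid}.

Now let $M$ be of type $\III_0$. By \cite[Section 8]{HS} there are
increasing semifinite subalgebras $M_n$ with weakly dense union, and
faithful normal conditional expectations $\mathbb E_n:M\to M_n$ with
$\mathbb E_n\mathbb E_{n+1}=\mathbb E_n$. By martingale convergence,
$\varphi\circ\mathbb E_n\to\varphi$ in norm. We may thus assume that
$\varphi$ and $\psi$ are invariant under some $\mathbb E_j$. If $n\ge j$ and
$u\in M_n$ is unitary, then $\varphi^u$ and $\psi$ are invariant under
$\mathbb E_n$. The norm distance and the fidelity are monotone under
unital completely positive maps, so $\|\varphi^u-\lambda\psi\|$ and
$F(\varphi^u,\psi)$ can be computed in $M_n$. The unitaries of the $M_n$ are
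strongly dense in the unitary group of $M$. Hence the values of $\bar F$
and $o$ computed in $M_n$ increase to their values in $M$, and
\eqref{E:fid} follows by monotone convergence.
\end{proof}

For a properly ergodic flow $\sigma$ on $(Z,\mu)$, let
$(U_s\xi)(z)=\xi(\sigma_{-s}z)\rho(z,-s)^{1/2}$ be its Koopman group, and
consider the closed convex cone
\[
C(\sigma)=\{\xi\in L^2(Z)_+:\ e^{-s/2}U_s\xi\le\xi\text{ for all }s\ge0\}.
\]
The inequality says that $\xi^2\mu$ satisfies \eqref{E:range} for $\sigma$.
By Lemma~\ref{L:fid}, $(\Omega(M),d_b)$ is therefore isometric to the set
of unit vectors of $C((\theta^M)^\dagger)$. These cones are classified in
our last lemma.

\begin{lemma}\label{L:cone}
Let $\sigma,\sigma'$ be properly ergodic flows. There is a linear isometry
$V$ between the spans of $C(\sigma)$ and $C(\sigma')$ with
$VC(\sigma)=C(\sigma')$ if and only if $\sigma'\cong\sigma$ or
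$\sigma'\cong\sigma^{-1}$.
\end{lemma}

\begin{proof}
Conjugate flows clearly have isometric cones. Put
$R=\int_0^\infty e^{-s/2}U_s\,ds$. Then $RL^2_+\subset C(\sigma)$. If
$\xi\in C(\sigma)$ and $s>0$, then $g_s=(\xi-e^{-s/2}U_s\xi)/s\ge0$ and
\[
Rg_s=\frac1s\int_0^se^{-t/2}U_t\xi\,dt\longrightarrow\xi\qquad(s\to0).
\]
So $C(\sigma)$ is the closure of $RL^2_+$. Likewise $C(\sigma^{-1})$ is the
closure of $R^*L^2_+$. As $R$ is normal, $Rg\mapsto R^*g$ extends to a linear
isometry which carries the first cone onto the second.

For the converse, build both flows under functions. We use the Riesz
representation of the elements of the cone along the orbits. For
$\xi\in L^2(Z)$ and $y\in Y$ put $\xi_y(t)=\xi(\sigma_ty)\rho(y,t)^{1/2}$, so
that $(U_s\xi)_y(t)=\xi_y(t-s)$. If $\xi\in C(\sigma)$, then for almost every
$y$ the function $e^{t/2}\xi_y(t)$ has a nondecreasing version. Its limit
at $-\infty$ is 0, since $e^{-n/2}U_n\xi$ decreases to 0. Hence
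\[
\xi_y(t)=\int_{(-\infty,t]}e^{-(t-s)/2}\,\eta_y(ds)
\]
for a unique positive Radon measure $\eta_y$ on $\R$. By uniqueness,
$\eta_y(\,\cdot+\ell(y))=\rho(y,\ell(y))^{1/2}\eta_{Sy}$. So $\xi$ is
determined by the $\sigma$-finite measure
$\eta(dy,ds)=\nu(dy)\,\eta_y(ds)$ on $Z$, which depends additively on $\xi$.

For a bounded Borel function $g$ on $Z$, define $g\cdot\xi\in L^2(Z)$ by
\[
(g\cdot\xi)_y(t)=\int_{(-\infty,t]}e^{-(t-s)/2}g(\sigma_sy)\,\eta_y(ds).
\]
Then $|g\cdot\xi|\le\|g\|_\infty\xi$. By the Radon--Nikodym theorem,
$g\mapsto g\cdot\xi$ is an affine bijection from
$\{g\in L^\infty(\eta):0\le g\le1\}$ onto $C(\sigma)\cap(\xi-C(\sigma))$.

We apply this to the particular vector
\[
\xi=\sum_{n\ge0}e^{-n\varepsilon/2}U_{n\varepsilon}\zeta,\qquad
\zeta(y,t)=e^{-t/2}1_{[0,\varepsilon)}(t),
\]
whose measure $\eta$ is $\nu$, placed on $Y\subset Z$. The function
$g\cdot\xi-e^{-\varepsilon/2}U_\varepsilon(g\cdot\xi)$ equals $g(y)\zeta(y,t)$,
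and therefore
\begin{equation}\label{E:lower}
2\|g\cdot\xi\|\ge(1-e^{-\varepsilon})^{1/2}\|g\|_{L^2(\nu)}.
\end{equation}
Let $\xi'=V\xi$, with measure $\eta'$. As $V$ maps
$C(\sigma)\cap(\xi-C(\sigma))$ onto $C(\sigma')\cap(\xi'-C(\sigma'))$, it
induces a unital linear order isomorphism
$L^\infty(\nu)\to L^\infty(\eta')$. This is implemented by a nonsingular
Borel isomorphism $J$ between conull subsets of $(Y,\nu)$ and
$(Z',\eta')$. That is,
\begin{equation}\label{E:J}
V\bigl((g\circ J)\cdot\xi\bigr)=g\cdot\xi'\qquad(g\in L^\infty(\eta')).
\end{equation}

For $(y,s)\in Z'$ put $p(y,s)=\eta'_y(\{s\})$, and let $P=\{p>0\}$. This
Borel set meets each orbit in a countable set. We claim that it carries
$\eta'$. Let $H(y,s)$ be the measure of $[0,s]$ for the nonatomic part of
$\eta'_y$. Define $g_n=(-1)^{\lfloor nH\rfloor}$ off $P$ and $g_n=0$ on $P$.
On each column $H$ carries the nonatomic part to Lebesgue measure on a
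bounded interval, so $g_n\to0$ weak$^*$ on that column. Thus
$g_n\cdot\xi'\to0$ almost everywhere, and also in $L^2$, since
$|g_n\cdot\xi'|\le\xi'$. By \eqref{E:lower} and \eqref{E:J}, this forces
$\nu(J^{-1}(Z'\setminus P))=0$, which proves the claim.

Hence $\eta'=p\,\nu'^{\#}$. For a Borel set $E\subset P$ we get
\[
(1_E\cdot\xi')(x)=\sum_{z\in E,\ t\ge0:\ \sigma'_tz=x}
p(z)\,e^{-t/2}\rho'(z,t)^{-1/2}.
\]
Let $\alpha=p^2\nu'^{\#}$. For $z,z'\in P$ with $z'=\sigma'_sz$ put
\[
k'(z,z')=e^{-|s|/2}\rho'(z,s)^{1/2}\,\frac{p(z')}{p(z)},
\]
and put $k'(z,z')=0$ for points on different orbits. Using
\eqref{E:unfold}, the cocycle identity, and the formula
$\int_{\max(0,s)}^\infty e^{-t/2}e^{-(t-s)/2}\,dt=e^{-|s|/2}$, we find
\begin{equation}\label{E:kernel}
\langle1_E\cdot\xi',1_G\cdot\xi'\rangle
=\int_E\sum_{z'\in G}k'(z,z')\,d\alpha(z)\qquad(E,G\subset P).
\end{equation}
The same computation applies to $\xi$, with $Y,1,\nu$ in place of
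$P,p,\alpha$. Call the resulting kernel $k$.

The right side of \eqref{E:kernel} defines a finite measure on $P\times P$.
By \eqref{E:J} it is the image under $J\times J$ of the corresponding
measure on $Y\times Y$. Both kernels equal 1 on the diagonal, so
restriction to the diagonal gives $J_*\nu=\alpha$. By uniqueness of
disintegration, for almost every $y$ we have
\begin{equation}\label{E:kk}
k'(Jy,Jy')=k(y,y')\qquad\text{for all }y'.
\end{equation}
In both $Y$ and $P$, the points lying on the orbits of a null set form a
null set. So we can enlarge the exceptional sets alternately on the two
sides, countably many times, and discard them. After this, $J$ is a
bijection from $Y$ onto $P$ and \eqref{E:kk} holds everywhere.

If $y'=\sigma_sy$, then $k(y,y')k(y',y)=e^{-|s|}$, and the same is true of
$k'$. Therefore $J$ and $J^{-1}$ preserve the relation of lying on one
orbit, together with the distance $|s|$ along the orbit. On each orbit,
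$J$ is thus the restriction of a unique isometry between two lines. By
ergodicity its orientation $\iota\in\{1,-1\}$ is almost everywhere the
same. The formula
\[
\sigma_ty\longmapsto\sigma'_{\iota t}Jy
\]
now defines a Borel bijection between the unions of the orbits of $Y$ and
of $P$. It preserves null sets in both directions by \eqref{E:unfold}, and
its range is conull by ergodicity. Hence $\sigma'\cong\sigma^{\iota}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bures}]
A bijective isometry between the sets of unit vectors of two cones
preserves inner products. So it extends to a linear isometry between the
spans which maps one cone onto the other. The converse is obvious. By
Lemmas~\ref{L:fid} and~\ref{L:cone}, the two Bures spaces are thus
isometric exactly when $(\theta^N)^\dagger$ is conjugate to
$(\theta^M)^\dagger$ or to its inverse. The first alternative is equivalent
to $\theta^N\cong\theta^M$.
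\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:both}]
A straight map preserves \eqref{E:beta}, so by Lemma~\ref{L:fid} it
preserves $d_b$. In view of Theorem~\ref{T:norm}, it remains to show that a
crossed map $T$ cannot preserve $d_b$. Suppose that it does, so that
\begin{equation}\label{E:cross}
\langle\xi_A,\xi_E\rangle=\langle\xi_{T(A)},\xi_{T(E)}\rangle
\end{equation}
for all $A,E\in\K$. For sets in $\LL$, the integrand in \eqref{E:beta} is at
most $e^{-|s|/2}$. By the first assertion of Lemma~\ref{L:extend} and
dominated convergence, \eqref{E:cross} holds for all $A\in\K$, $E\in\LL$.

Take $E=v_{-t}A$ with $t\ge0$. Then $T(E)=h_{-t}T(A)$, so
$\xi_{T(E)}=e^{-t/2}\xi_{T(A)}$. It follows that
\[
\langle\xi_A,\xi_E\rangle=e^{-t/2}=\|\xi_A\|\,\|\xi_E\|.
\]
Hence $\xi_E=e^{-t/2}\xi_A$, that is, $v_{-t}A=h_{-t}A$. Projecting to $Z$,
we see that $\hat\varphi$ is $\theta$-invariant for every normal state
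$\varphi$. An ergodic flow has at most one absolutely continuous invariant
probability measure. Thus $\K$ has only one element, contrary to
Lemma~\ref{L:escape}.
\end{proof}

The last theorem uses the classification of Connes, Krieger and Haagerup
\cite{Con,Kri,Haa}. It states that there is exactly one injective factor
of type $\III_\lambda$ for each $0<\lambda\le1$, and that
$M\mapsto\theta^M$ is a bijection from the isomorphism classes of injective
$\III_0$ factors onto the conjugacy classes of properly ergodic flows.

\begin{proof}[Proof of Theorem~\ref{T:inj}]
By \eqref{E:diam}, the metric $d_1$ determines $\lambda$. The first two
assertions follow from the classification, together with
Theorems~\ref{T:both} and~\ref{T:norm} when $\lambda=0$.

For the last assertion, take an ergodic automorphism $S$ of a probability
space which preserves the measure and is not conjugate to its inverse.
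Such an example is given by Anzai \cite{Anz}. Let $\theta$ be the flow
built over $S$ under the constant function 1. A conjugacy between $\theta$
and $\theta^{-1}$ would preserve the invariant probability measure. It
would then match the ergodic components of the time-one maps, which are
copies of $S$ and $S^{-1}$, respectively. Hence
$\theta\not\cong\theta^{-1}$, and the injective factors $M,N$ with flows of
weights $\theta,\theta^{-1}$ are not isomorphic.

Since $\rho=1$, the map $(z,a)\mapsto\theta_{\log a}z$ identifies $W/h$ with
$Z$ and carries $v_{-t}$ to $\theta_{-t}$. Thus
$\theta^\dagger\cong\theta^{-1}$, and likewise
$(\theta^{-1})^\dagger\cong\theta$. By Theorems~\ref{T:norm}
and~\ref{T:bures}, the spaces $\Omega(M)$ and $\Omega(N)$ are isometric for
each of the two metrics.
\end{proof}

\end{document}
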